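\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\R}{\bar{\mathcal R}}
\newcommand{\bPr}{\overline{Pr}}
\newcommand{\Wl}{\hat W_{l,Q}}
\newcommand{\WlP}{\hat W_{l,P}}
\newcommand{\hX}{\hat{\mathcal X}}
\newcommand{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Steinberg multiplicity and projective characters]
{The Steinberg Multiplicity and the Projective Characters of the Small
Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


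\begin{abstract}
Lachowska proved that the projective characters of the small quantum group
span the annihilator of the radical of its complexified Grothendieck ring,
and that they multiply by a rule of Verlinde type. We give a short proof
based on one linear functional, the multiplicity of the Steinberg module.
The proof works for all odd orders $l\ge 3$ of the root of unity.
\end{abstract}

\maketitle

\section{Introduction and Notations}\label{sec:In}

For a finite Chevalley group in its defining characteristic, the projective
characters span the ideal generated by the Steinberg character in the
algebra of Brauer characters \cite{Ba}, \cite{Lus1}. Multiplication by the
Steinberg character is injective in that case. For the small quantum group
$u$ of a simple Lie algebra $\Lg$ at an $l$-th root of unity, the same
operator has a large kernel. Lachowska \cite{La2} found that the quotient by
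this kernel is a counterpart of the Verlinde algebra. Our purpose is to give
a simple proof of her theorem.

We first recall the statement; the notation is fixed at the end of this
section. The Verlinde algebra is the quotient of $\C[P]^W$ in which the Weyl
characters alternate under the shifted action of $\Wl=W\ltimes lQ$
\cite{AP}. Its counterpart is the quotient in which the sums
$\sigma(\lambda)=\sum_{w\in W}e^{w\lambda}$ are invariant under the natural
action of $\WlP=W\ltimes lP$:
$$
(Vr)^+=\C[P]^W/I,\qquad
I={\rm span}_\C\{\sigma(\lambda)-\sigma(w\lambda):
\lambda\in P,\ w\in\WlP\}.
$$
It has a basis of orbit sums $f(\lambda)$, where $\lambda$ runs over a set
$\hX$ of representatives for the $\WlP$-orbits. Let $n_{\lambda,\mu}^\nu$ be
the structure constants in this basis. Write $\R$ for the complexified
Grothendieck ring of $u$, and $\bPr\subset\R$ for the span of the classes of
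projective modules. The main result of \cite{La2} (Theorem 3.7 and
Corollaries 4.1, 4.2, 4.4 there) consists of three assertions.
\begin{enumerate}
\item[(A)] $\R/\Rad\R\simeq (Vr)^+$.
\item[(B)] $\bPr=\Ann(\Rad\R)$, and multiplication by the Steinberg class
$[\St]$ induces an isomorphism of $\R$-modules $(Vr)^+\to\bPr$. In
particular, $\{[\St][f(\lambda)]\}_{\lambda\in\hX}$ is a basis of $\bPr$.
\item[(C)] Each element of this basis is the class of an indecomposable
projective module $P(\lambda)$, and
$$
[P(\lambda)][P(\mu)]=[\St]\sum_{\nu\in\hX}n_{\lambda,\mu}^\nu[P(\nu)].
$$
\end{enumerate}

The original proof rests on the fact that $[\St]$ kills $\Rad\R$. This is
imported from \cite[Lemma 5.3]{La1}, where it is derived from the
$R$-matrix, the quantum Fourier transform and the structure theorem of Brown
and Gordon \cite{BG}. The proof also uses the theory of projective modules
over the big quantum group. The ideal $\bPr$ was later identified with the
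Higman ideal in the center of $u$ \cite{LQ}. Its dimension is the rank of
the Cartan matrix, and two other computations of this rank are available.
One follows Humphreys \cite{Hum1}: it combines reciprocity for baby Verma
modules, the equality of the classes of linked baby Verma modules, and the
linkage principle; see \cite[Proposition 4.16]{BT1}. The other uses the
Higman trace and the Gorenstein property of the center of the De
Concini--Kac algebra \cite{BT2}.

We work instead with the multiplicity $\tau(x)$ of $\St$ in a class
$x\in\R$, and prove two facts about it:
\begin{itemize}
\item the bilinear form $\tau(xy)$ is nondegenerate, because it has a
unitriangular matrix;
\item $\tau([\St][M])$ is the dimension of the space of vectors in $M$ fixed
by the finite torus of $u$.
\end{itemize}
Together they show that multiplication by $[\St]$ has the same kernel as
restriction to the torus, and they determine its image. For (A) and (B) we
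quote only the triangular decomposition of $u$, Lusztig's description of the
simple modules, and the dimension of $\St$. No braiding, center, block
decomposition, baby Verma module or tilting module is involved. The linkage
principle for Weyl modules enters once, in (C). The assumptions of
\cite{La2} that $l$ be at least the Coxeter number and prime to $|P/Q|$ are
not needed.

The individual steps have classical models. Lemma~\ref{lem:square} is the
quantum version of a lemma of Donkin on Frobenius kernels
\cite[2.2]{GK}. Lemma~\ref{lem:tri} adapts the triangularity argument used
for finite Chevalley groups; see \cite{Ba} and the survey \cite{Hum2}. The
nilpotence in Proposition~\ref{prop:rad} is the usual argument with the
coradical filtration, cf.\ \cite{Lo}. The alcove argument in
Theorem~\ref{thm:P} is the standard one for quotients by the Steinberg
character, cf.\ \cite[Proposition 4.3]{La2} and \cite{So}. What we add is
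that the first two steps, taken together, replace the structure theory in
the earlier proofs. We do not revisit the action of the modular group on
$\Ann(\Rad\R)$, which \cite{La2} takes from \cite{La1}.

The two facts about $\tau$ are proved in \S\ref{sec:tau}. We deduce (A) and
(B) in \S\ref{sec:Pr}, and (C) in \S\ref{sec:Vr}.

\subsection*{Definitions and notations}
As in \cite{La2}, $\Lg$ is simply laced. Let $r$ be its rank, $N$ the number
of positive roots, $\alpha_i$ the simple roots, $\theta$ the highest root
and $\rho$ the half sum of the positive roots. The root lattice, the weight
lattice and the set of dominant weights are $Q$, $P$ and $P_+$. The inner
product satisfies $\langle\alpha_i,\alpha_i\rangle=2$, and $\mu\le\lambda$
means that $\lambda-\mu$ is a sum of positive roots. The Weyl group $W$ has
longest element $w_0$ and sign character $\varepsilon$. We set
$f(\lambda)=\sum_{\zeta\in W\lambda}e^\zeta=\sigma(\lambda)/|W_\lambda|$,
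where $W_\lambda$ is the stabilizer of $\lambda$.

Fix an odd integer $l\ge3$, and put
$$
P_l=\{\lambda\in P_+:\langle\lambda,\alpha_i\rangle<l\text{ for all }i\},
\qquad
\hat X=\{\lambda\in P_+:\langle\lambda,\theta\rangle\le l\}.
$$
The map $\mu\mapsto\mu'=(l-1)\rho-\mu$ is an involution of $P_l$. Every
orbit of the natural action of $\Wl$ on $P$ meets $\hat X$ exactly once
\cite[4.8]{Hum3}. A weight in $\hat X\setminus P_l$ is $l$ times a
fundamental weight, so it lies in the $\WlP$-orbit of $0$. We may therefore
choose the representatives $\hX$ of the $\WlP$-orbits in $\hat X\cap P_l$,
and we fix any such choice.

Let $q\in\C$ be a primitive $l$-th root of unity, and $U=U_q^{res}(\Lg)$
Lusztig's quantum group with divided powers. The small quantum group
$u=U_q^{fin}(\Lg)$ is the subalgebra generated by $E_i,F_i,K_i^{\pm1}$,
taken modulo the relations $K_i^l=1$. Its coproduct is
\begin{equation}\label{eq:cop}
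\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i .
\end{equation}
All modules are finite dimensional, and $U$-modules are of type $\mathbf 1$.
We use the following basic facts \cite{Lus2}, \cite{Lus3}, \cite{APW1},
\cite{APW2}; see \cite{Ne} for a treatment at roots of unity of any order.
\begin{enumerate}
\item[(a)] Let $u^+$, $u^-$, $u^0$ be generated by the $E_i$, the $F_i$ and
the $K_i$ respectively. Then $u=u^-u^0u^+=u^+u^0u^-$ and $\dim u^\pm=l^N$.
The algebra $u^0$ is the group algebra of $(\mathbb Z/l)^r$. Its characters
$K_i\mapsto q^{\langle\eta,\alpha_i\rangle}$ are indexed by $\eta\in P/lP$.
\item[(b)] The simple $U$-modules are the $L(\lambda)$, $\lambda\in P_+$.
The character $\ch L(\lambda)$ is $W$-invariant and equals $e^\lambda$ plus
lower terms. In particular $L(\lambda)^*\simeq L(-w_0\lambda)$.
\item[(c)] The $L(\lambda)$ with $\lambda\in P_l$ restrict to a complete
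list of pairwise nonisomorphic simple $u$-modules. For $\lambda\in P_l$ and
$\nu\in P_+$ we have $L(\lambda+l\nu)\simeq L(\lambda)\otimes L(l\nu)$, and
$u$ acts trivially on $L(l\nu)$.
\item[(d)] The self-dual module $\St=L((l-1)\rho)$ has dimension $l^N$.
\end{enumerate}
By (b) and (c), restriction from $U$ to $u$ gives a surjective homomorphism
$\C[P]^W\to\R$, which we write as $p\mapsto[p]$. So $\R$ is commutative, of
dimension $l^r$. Duality of modules induces an algebra involution
$x\mapsto x^*$ of $\R$. As for any Hopf algebra, there are natural
isomorphisms \cite[2.10.8]{EGNO}
\begin{equation}\label{eq:adj}
\Hom_u(V^*\otimes M,M')\simeq\Hom_u(M,V\otimes M').
\end{equation}
Hence $V^*\otimes M$ is projective whenever $M$ is.

For $\lambda\in P_l$, let $P(\lambda)$ be the projective cover over $u$ of
$L(\lambda')^*\simeq L((l-1)\rho+w_0\lambda)$. These are all the
indecomposable projective $u$-modules. The labels agree with those of
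\cite{La2}: by \cite{APW2}, $P(\lambda)$ is the restriction of the
indecomposable projective $U$-module of highest weight $(l-1)\rho+\lambda$.
We will not use this description.

\begin{Rem}
Two conventions of \cite{La2} have been adjusted. The relations of $(Vr)^+$
are printed there with $f$ in place of $\sigma$. They have to be read with
$\sigma$: for $\mathfrak{sl}_2$, with fundamental weight $\omega$, we have
$[f(l\omega)]=2$ and $[f(0)]=1$ in $\R$. Also, $\hX$ has to be chosen in the
closed alcove $\hat X$, since the open alcove named in \cite[\S4]{La2} need
not meet every orbit.
\end{Rem}

\section{The Steinberg multiplicity}\label{sec:tau}

Define a linear functional $\tau$ on $\R$ by letting $\tau([M])$ be the
multiplicity of $\St$ as a composition factor of the $u$-module $M$. Since
$\St$ is self-dual, $\tau(x^*)=\tau(x)$.

\subsection*{The tensor square of $\St$}

\begin{Lem}\label{lem:square}
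As a $u$-module, $\St\otimes\St\simeq u\otimes_{u^0}\C$, where $\C$ is the
trivial $u^0$-module.
\end{Lem}

\begin{proof}
Let $v_\pm\in\St$ be nonzero vectors of the extreme weights $\pm(l-1)\rho$.
As $\St$ is simple over $u$, fact (a) gives $\St=u^+v_-=u^-v_+$. Let $M$ be
the submodule of $\St\otimes\St$ generated by $v_+\otimes v_-$. By
\eqref{eq:cop},
$$
E_i(v_+\otimes y)=q^{l-1}v_+\otimes E_iy,\qquad
F_ix\otimes K_i^{-1}y=F_i(x\otimes y)-x\otimes F_iy .
$$
The first identity shows that $v_+\otimes\St\subset M$. The second shows
that $x\otimes\St\subset M$ implies $F_ix\otimes\St\subset M$. Thus
$M=\St\otimes\St$. The generator $v_+\otimes v_-$ is fixed by all $K_i$, so
we obtain a surjection $u\otimes_{u^0}\C\to\St\otimes\St$. Its source is
spanned by $u^-u^+\otimes1$ and has dimension at most $l^{2N}$. By (d), the
surjection is bijective.
\end{proof}

\begin{Cor}\label{cor:fix}
The $u$-module $\St$ is projective. For every $u$-module $M$, we have
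$\tau([M])=\dim\Hom_u(\St,M)$, and $\tau([\St][M])$ is the dimension of the
space of vectors in $M$ fixed by all $K_i$.
\end{Cor}

\begin{proof}
Since $u^0$ is semisimple, $\St\otimes\St$ is projective by the lemma. Hence
so is $\St\otimes\St^*\otimes\St$. The coevaluation and evaluation maps
exhibit $\St$ as a direct summand of this module. So $\St$ is simple and
projective, which gives the formula for $\tau([M])$. Finally,
\eqref{eq:adj} and the lemma give
$$
\Hom_u(\St,\St\otimes M)\simeq\Hom_u(\St\otimes\St,M)
\simeq\Hom_{u^0}(\C,M). \qedhere
$$
\end{proof}

\subsection*{A triangular pairing}
For $\lambda,\mu\in P_l$ set
$g_{\lambda\mu}=\tau([f(\lambda)][L(\mu')])$.

\begin{Lem}\label{lem:tri}
We have $g_{\lambda\lambda}=1$, and $g_{\lambda\mu}=0$ if $\mu\ne\lambda$
and $\langle\mu,\rho\rangle\ge\langle\lambda,\rho\rangle$. Consequently the
matrix $(g_{\lambda\mu})$ is invertible, and the form $\tau(xy)$ on $\R$ is
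nondegenerate.
\end{Lem}

\begin{proof}
By (b) we can write $f(\lambda)\ch L(\mu')=\sum_\xi c_\xi\ch L(\xi)$, where
$\xi\le\lambda+\mu'$ and $c_{\lambda+\mu'}=1$. By (c), the restriction of
$L(\xi)$ to $u$ involves $\St$ only if $\xi=(l-1)\rho+l\nu$ with
$\nu\in P_+$. For such $\xi$, the condition $\xi\le\lambda+\mu'$ reads
$\mu+l\nu\le\lambda$. Therefore
\begin{equation}\label{eq:g}
g_{\lambda\mu}=\sum_{\nu\in P_+,\ \mu+l\nu\le\lambda}
c_{(l-1)\rho+l\nu}\,\dim L(l\nu).
\end{equation}
The function $\langle\,\cdot\,,\rho\rangle$ is positive on positive roots
and on nonzero dominant weights. So if
$\langle\mu,\rho\rangle\ge\langle\lambda,\rho\rangle$, the sum is empty
unless $\mu=\lambda$. In that case only $\nu=0$ occurs, and the sum equals
$1$. The form is nondegenerate because $(g_{\lambda\mu})$ is a unitriangular
matrix of size $l^r=\dim\R$.
\end{proof}

\section{Projective modules}\label{sec:Pr}

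\subsection*{Restriction to the torus}
Restriction of modules to $u^0$ defines an algebra homomorphism
$\pi:\R\to\C[P/lP]$. For $p\in\C[P]^W$, the element $\pi([p])$ is obtained
from $p$ by reducing the exponents modulo $lP$. The following proposition is
assertion (A).

\begin{Prop}\label{prop:rad}
The map $\pi$ has kernel $\Rad\R$ and image $\C[P/lP]^W\simeq(Vr)^+$. The
elements $f(\lambda)$, $\lambda\in\hX$, form a basis of $(Vr)^+$.
\end{Prop}

\begin{proof}
The element $\pi([\sigma(\lambda)])$ depends only on the $\WlP$-orbit of
$\lambda$, and is a positive multiple of the sum over the $W$-orbit of
$\lambda+lP$ in $P/lP$. These orbit sums, for $\lambda\in\hX$, are a basis
of $\C[P/lP]^W$. Hence the homomorphism $p\mapsto\pi([p])$ has image
$\C[P/lP]^W$ and kernel $I$. This proves the claims about the image and the
basis.

The algebra $\C[P/lP]$ has no nonzero nilpotents, so
$\Rad\R\subset\ker\pi$. For the converse, attach to $x\in\R$ its trace
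function $\tr_x:u\to\C$. The traces of distinct simple modules are linearly
independent, so $\tr_x$ determines $x$. Let $\pi(x)=0$, that is, let $\tr_x$
vanish on $u^0$. Choose $n$ so that $u$ is spanned by words in the
generators with fewer than $n$ letters $E_i,F_i$. By \eqref{eq:cop}, the
iterated coproduct $\Delta^{(n)}:u\to u^{\otimes n}$ sends such a word to a
sum of pure tensors, each with at least one factor in $u^0$. Hence
$\tr_{x^n}=\tr_x^{\otimes n}\circ\Delta^{(n)}=0$, and $x^n=0$.
\end{proof}

\subsection*{The ideal of projective characters}

\begin{Lem}\label{lem:dec}
For $x\in\R$ we have $[\St]x=\sum_{\mu\in P_l}\tau(x[L(\mu')])\,[P(\mu)]$.
In particular, for $\lambda\in P_l$,
\begin{equation}\label{eq:dec}
[\St][f(\lambda)]=\sum_{\mu\in P_l}g_{\lambda\mu}[P(\mu)].
\end{equation}
\end{Lem}

\begin{proof}
By linearity we may take $x=[V^*]$ for a $u$-module $V$. The module
$V^*\otimes\St$ is projective. By \eqref{eq:adj} and
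Corollary~\ref{cor:fix}, the multiplicity of $P(\mu)$ as its direct summand
is
$$
\dim\Hom_u(V^*\otimes\St,L(\mu')^*)
=\tau([V][L(\mu')]^*)=\tau(x[L(\mu')]). \qedhere
$$
\end{proof}

We can now prove (B).

\begin{Thm}\label{thm:bPr}
We have
$$
\Ann[\St]=\Rad\R,\qquad \bPr=[\St]\R=\Ann(\Rad\R).
$$
Multiplication by $[\St]$ thus induces an isomorphism of $\R$-modules
$(Vr)^+\to\bPr$, and $\{[\St][f(\lambda)]\}_{\lambda\in\hX}$ is a basis of
$\bPr$.
\end{Thm}

\begin{proof}
Lemma~\ref{lem:dec} gives $[\St]\R\subset\bPr$. Inverting the matrix in
\eqref{eq:dec} shows that every $[P(\mu)]$ lies in $[\St]\R$. Hence
$\bPr=[\St]\R$.

Let $\tau_0(a)$ be the coefficient of $e^0$ in $a\in\C[P/lP]$. By
Corollary~\ref{cor:fix},
$$
\tau([\St]x\cdot y)=\tau_0(\pi(x)\pi(y))\qquad\text{for all }x,y\in\R .
$$
The form $\tau(xy)$ on $\R$ is nondegenerate by Lemma~\ref{lem:tri}. The
form $\tau_0(ab)$ on $\pi(\R)=\C[P/lP]^W$ is nondegenerate too, since the
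sum over an orbit $O$ pairs nontrivially with the sum over $-O$ and with no
other orbit sum. So $[\St]x=0$ if and only if $\pi(x)=0$. By
Proposition~\ref{prop:rad}, this says that $\Ann[\St]=\Rad\R$.

It follows that $[\St]\R\subset\Ann(\Rad\R)\subset(\Rad\R)^\perp$, where
$\perp$ refers to the form $\tau(xy)$. Both outer spaces have dimension
$\dim\R-\dim\Rad\R$, so all three coincide. The last assertion now follows
from Proposition~\ref{prop:rad}.
\end{proof}

\section{The Verlinde rule in $\bPr$}\label{sec:Vr}

It remains to see that the basis of Theorem~\ref{thm:bPr} consists of
classes of indecomposable modules. By \eqref{eq:dec}, this is a question
about the rows of $(g_{\lambda\mu})$.

For $\kappa\in P$ let
$\chi(\kappa)=\sum_w\varepsilon(w)e^{w(\kappa+\rho)}/
\sum_w\varepsilon(w)e^{w\rho}$ be the Weyl character. The $W$-invariance of
$f(\lambda)$ gives Brauer's formula
\begin{equation}\label{eq:Br}
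f(\lambda)\chi(\kappa)=\sum_{\zeta\in W\lambda}\chi(\kappa+\zeta).
\end{equation}
We also use the linkage principle \cite{APW1}, \cite{And}: if $L(\xi)$ is a
composition factor of the Weyl module of $U$ with character $\chi(\kappa)$,
$\kappa\in P_+$, then $\xi+\rho\in\Wl(\kappa+\rho)$. By triangularity, it
follows that for each $\Wl$-orbit $O\subset P$,
\begin{equation}\label{eq:link}
{\rm span}_\C\{\chi(\kappa):\kappa+\rho\in O\}
={\rm span}_\C\{\ch L(\xi):\xi\in P_+,\ \xi+\rho\in O\}.
\end{equation}

\begin{Lem}\label{lem:link}
If $g_{\lambda\mu}\ne0$, there is $\nu\in P_+$ such that
$\mu+l\nu\le\lambda$ and $\mu+l\nu\in\Wl\lambda$.
\end{Lem}

\begin{proof}
By \eqref{eq:g}, there is $\nu\in P_+$ with $\mu+l\nu\le\lambda$ such that
$\ch L((l-1)\rho+l\nu)$ occurs in $f(\lambda)\ch L(\mu')$. Expand
$\ch L(\mu')$ by \eqref{eq:link}, multiply using \eqref{eq:Br}, and apply
\eqref{eq:link} again. We find $\kappa\in P$ and $\zeta\in W\lambda$ with
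$$
\kappa+\rho\in\Wl(l\rho-\mu),\qquad
\kappa+\rho+\zeta\in\Wl(l\rho+l\nu).
$$
The group $W$ acts trivially on $lP/lQ$. So, modulo $lQ$, we have
$\kappa+\rho\equiv l\rho-w\mu$ for some $w\in W$, and
$\kappa+\rho+\zeta\equiv l\rho+l\nu$. Subtracting gives
$\zeta\equiv w\mu+l\nu\equiv w(\mu+l\nu)$.
\end{proof}

\begin{Thm}\label{thm:P}
For $\lambda\in\hat X\cap P_l$ we have $[P(\lambda)]=[\St][f(\lambda)]$.
Consequently, for $\lambda,\mu\in\hX$,
$$
[P(\lambda)][P(\mu)]=[\St]\sum_{\nu\in\hX}n_{\lambda,\mu}^\nu[P(\nu)].
$$
\end{Thm}

\begin{proof}
Suppose that $g_{\lambda\mu}\ne0$ for some $\mu\in P_l$, and take $\nu$ as
in the lemma. The weight $\mu+l\nu$ is dominant, and
$\langle\mu+l\nu,\theta\rangle\le\langle\lambda,\theta\rangle\le l$ because
$\theta$ is dominant. Thus $\mu+l\nu$ and $\lambda$ are points of $\hat X$
in the same $\Wl$-orbit, so they are equal. Since $\lambda\in P_l$, we get
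$\nu=0$ and $\mu=\lambda$. Now \eqref{eq:dec} reduces to
$[\St][f(\lambda)]=[P(\lambda)]$.

For $\lambda,\mu\in\hX$, the difference
$[f(\lambda)][f(\mu)]-\sum_\nu n_{\lambda,\mu}^\nu[f(\nu)]$ lies in
$\ker\pi$. By Proposition~\ref{prop:rad} and Theorem~\ref{thm:bPr}, it is
killed by $[\St]$. Multiplying it by $[\St]^2$ gives the rule.
\end{proof}

This proves (C). The same lemma also describes the other indecomposable
projective modules, and recovers \cite[Lemma 3.8]{La2}.

\begin{Cor}\label{cor:prop}
If $\mu\in P_l$ and $\lambda\in\hX$ lie in one $\WlP$-orbit, then $[P(\mu)]$
is a scalar multiple of $[P(\lambda)]$.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:link}, the matrix $(g_{\lambda\mu})$ is block diagonal for
the partition of $P_l$ by $\WlP$-orbits. So is its inverse. Hence $[P(\mu)]$
is a combination of elements $[\St][f(\eta)]$ with $\eta\in\WlP\lambda$.
Each $f(\eta)$ is proportional to $f(\lambda)$ in $(Vr)^+$, and
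Theorems~\ref{thm:bPr} and \ref{thm:P} finish the proof.
\end{proof}

The table shows where each statement of \cite{La2} has been obtained, and
whether its proof here uses the linkage principle.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Statement & In \cite{La2} & Here & Linkage\\
\hline
$\R/\Rad\R\simeq(Vr)^+$ & Cor.\ 4.2 & Prop.\ \ref{prop:rad} & no\\
$\bPr=\Ann(\Rad\R)$ & Cor.\ 4.1 & Thm.\ \ref{thm:bPr} & no\\
$\bPr\simeq[\St](Vr)^+$, with its basis & Thm.\ 3.7, Cor.\ 4.2 &
Thm.\ \ref{thm:bPr} & no\\
the multiplication rule & Cor.\ 4.4 & Thm.\ \ref{thm:P} & yes\\
proportionality within an orbit & Lem.\ 3.8 & Cor.\ \ref{cor:prop} & yes\\
\hline
\end{tabular}
\end{center}

\end{document}
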